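# Exact distances in circle graphs: oracles, labels and eccentricities

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *circle graph* is the intersection graph of a family of chords of a circle. Succinct representations with fast distance queries are known for interval graphs and permutation graphs, and Tsakalidis, Wild and Zamaraev left the case of circle graphs open. In this work, we solve their problem: an $n$-vertex circle graph can be stored in $n\log n+o(n\log n)$ bits so that exact distances are reported in $O(\log n)$ time. We also prove that the optimal query time in near-linear space is $\Theta(\log\log n)$, that the optimal length of distance labels is $\Theta(\sqrt n)$ bits, and that all eccentricities can be computed from the chords in $n\log^{O(1)}n$ time.

## 1. Introduction

A *chord diagram* is a finite family of chords of a circle with pairwise distinct endpoints. Its *circle graph* has the chords as vertices and the crossing pairs as edges. These graphs go back to the work of Even and Itai [13] on sorting with stacks, and a diagram of a given circle graph can be found in almost linear time [20]. The class contains all trees, permutation graphs and distance-hereditary graphs.

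Graphs here are finite, undirected and unweighted, and $n$ is the number of vertices. We write $N(u)$ and $N[u]$ for the open and closed neighborhoods of $u$, $d(u,v)$ for distance, and $B_r(u)$ for the set of vertices at distance at most $r$ from $u$. The *eccentricity* of $u$ is $\max_v d(u,v)$. A *distance oracle* is a data structure that returns $d(u,v)$ on input $u,v$. A *distance labeling* assigns a binary string to each vertex so that $d(u,v)$ is determined by the strings of $u$ and $v$, through a rule that does not depend on the graph. Logarithms are binary, and algorithms run on a RAM with words of $\Theta(\log n)$ bits.

Distances are well understood in several related classes. Labels of $O(\log n)$ bits exist for interval graphs [17] and permutation graphs [3, 19], and labels of $O(\log^2 n)$ bits for distance-hereditary graphs [16]. Interval graphs [21] and permutation graphs [24] also have distance oracles that are *succinct*, meaning that their size matches the information-theoretic minimum up to lower order terms.

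Less is known for circle graphs. Dragan, Corneil, Köhler and Xiang [12] found $O(\log n)$ spanning trees that together preserve all distances up to an additive error of $2$. Acan et al. [1] proved that $n\log n-O(n)$ bits are needed to encode an unlabeled circle graph, and gave succinct representations supporting adjacency, degree and neighborhood queries. Tsakalidis, Wild and Zamaraev [24, Section 8] posed the support of efficient distance queries as an open problem. Our main result solves it.

**Theorem 1.1.** *The following assertions hold.*

1. *Every circle graph has a distance oracle of $n\log n+o(n\log n)$ bits with query time $O(\log n)$.*
2. *Every circle graph has a distance oracle of $O(n\log n)$ words with query time $O(\log\log n)$.*
3. *Every deterministic distance oracle for circle graphs using $n\log^{O(1)}n$ words has worst-case query time $\Omega(\log\log n)$, even in the cell-probe model.*

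As usual for succinct representations, the oracle in assertion 1 chooses its own numbering of the vertices.

The spanning trees of [12] yield labels of $O(\log^2n)$ bits with additive error $2$. We show that exact labels are much longer, and we determine their length.

**Theorem 1.2.** *Circle graphs admit a distance labeling with labels of $O(\sqrt n)$ bits, and every distance labeling for circle graphs uses some label of $\Omega(\sqrt n)$ bits.*

Finally, we consider the diameter. For intersection graphs of segments, a truly subquadratic algorithm would refute the Strong Exponential Time Hypothesis [7]. Such algorithms are known for some geometric classes whose balls have bounded VC-dimension [9], but circle graphs do not have this property (see Remark 3.7).

**Theorem 1.3.** *Given a chord diagram of a connected circle graph, all eccentricities, and hence the diameter and the radius, can be computed in $n\log^{O(1)}n$ time.*

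The paper has three further sections. In Section 2, we collect the data structures that we use and prove two formulas for the distance between two chords. In Section 3, we deduce the three theorems from these formulas. In Section 4, we list some questions that remain open.

## 2. Preliminaries

We fix a chord diagram with circle graph $G$. We assume that $G$ is connected, and explain in Section 3 how to remove this assumption from Theorems 1.1 and 1.2.

The endpoints of the chords are called *points* and are numbered $1,\dots,2n$ clockwise. The *partner* $\bar p$ of a point $p$ is the other endpoint of its chord. An *arc* is a set of circularly consecutive points, and an *interval* is a nonempty set of consecutive integers. The *hull* of a set of points is the smallest interval containing it, and $\langle p\rangle$ denotes the hull of $\{p,\bar p\}$. The *sides* of a chord are the two arcs, possibly empty, left after removing its endpoints.

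Two disjoint arcs are *joined* if some chord has an endpoint in each. Deciding this is a *join test*. It amounts to $O(1)$ rectangle emptiness queries on the planar set $\{(p,\bar p):p<\bar p\}$.

**Lemma 2.1.** *Let $B$ be a set of chords inducing a connected graph, and let $w\notin B$. Then $w$ crosses a chord of $B$ if and only if $B$ has endpoints on both sides of $w$.*

*Proof.* A chord crossing $w$ has an endpoint on each side. If no chord of $B$ crosses $w$, then each lies within one side. Chords in different sides do not cross, so all of $B$ lies in the same side. ∎

### 2.1. Known results on data structures

We use the following results.

- **(T1)** For a bit string of length $m$, rank and select queries take $O(1)$ time with $O(m)$ bits [11]. For an array of length $m$, a structure of $O(m)$ bits, built in linear time, returns the position of the minimum or maximum of any subarray in $O(1)$ time without reading the array [14].
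- **(T2)** Static dictionaries [15], and lowest common ancestor and level ancestor queries in rooted forests [4], take $O(1)$ time with a linear number of words.
- **(T3)** A set of $n$ points of the $n\times n$ grid, one in each row and column, can be stored in $n\log n+o(n\log n)$ bits so that the points in a rectangle are counted in $O(\log n/\log\log n)$ time, and reported within the same time per point [6].
- **(T4)** For $n$ points in an $O(n)\times O(n)$ grid, rectangle emptiness queries take $O(\log\log n)$ time with $O(n\log\log n)$ words [10].
- **(T5)** There is a graph on $\{0,\dots,M\}$ with $O(M\log^*M)$ edges in which any two vertices are connected by a monotone path with at most four edges. A structure of $O(M\log^*M)$ words returns such a path in $O(1)$ time ([2]; in this form, [22, Theorem 1.1]).
- **(T6)** For $m$ weighted points in fixed dimension, a range tree is built in $m\log^{O(1)}m$ time. It returns the maximum weight in a box, or reports that the box is empty, in $\log^{O(1)}m$ time [5].
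- **(T7)** Let $s$ be a power of two, and let $s^2$ keys from $\{0,\dots,s^3-1\}$ be colored red or blue. A deterministic structure of $s^2\log^{O(1)}s$ words of $\Theta(\log s)$ bits that returns the color of the predecessor of a query needs $\Omega(\log\log s)$ cell probes in the worst case [23].

### 2.2. Distances by expansion of intervals

For a set $A$ of points, let
$$F(A)=\bigcup_{p\in A}\langle p\rangle .$$
We write $F(p)$ for $F(\{p\})$. The map $F$ and its iterates preserve unions. If $Z$ is an interval, then $F(Z)$ is the hull of $Z$ and the partners of its points. Since $G$ is connected, $F(Z)=Z$ only when $Z$ contains every point. Hence $F^{2n-1}(Z)$ contains every point.

For nonempty sets of points $Z,Z'$, let $D(Z,Z')$ be the least distance between a chord with an endpoint in $Z$ and a chord with an endpoint in $Z'$. In particular, $d(u,v)=D(\{p\},\{q\})$ for any endpoints $p$ of $u$ and $q$ of $v$.

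**Lemma 2.2.** *Let $Z,Z'$ be disjoint intervals. Let $i$ be maximum such that $J=F^i(Z)$ is disjoint from $Z'$, and then let $j$ be maximum such that $K=F^j(Z')$ is disjoint from $J$. Then*
$$D(Z,Z')=\begin{cases}i+j&\text{if $J$ and $K$ are joined,}\\ i+j+1&\text{otherwise.}\end{cases}$$

*Proof.* We first show that, for any two intervals,
$$F(Z)\cap Z'=\emptyset\quad\Longrightarrow\quad D(Z,Z')=1+D(F(Z),Z').\tag{1}$$
The first chord of a path realizing $D(Z,Z')$ has both endpoints in $F(Z)$. Thus the path has a second chord, which has an endpoint in $F(Z)$. This gives $D(F(Z),Z')\le D(Z,Z')-1$.

Conversely, let $w$ be the first chord of a path realizing $D(F(Z),Z')$. If both endpoints of $w$ were in $F(Z)$, the same argument would shorten the path. So one endpoint of $w$ lies outside $F(Z)$, and the other lies in $\langle z\rangle$ for some $z\in Z$. Then $w$ crosses the chord of $z$, and (1) follows.

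Applying (1) a total of $i+j$ times gives $D(Z,Z')=i+j+D(J,K)$. Now $D(J,K)=0$ exactly when $J$ and $K$ are joined. Suppose they are not, and say that $J$ precedes $K$. Since $F(J)$ meets $K$, some $z\in J$ has $\bar z>\max K$. Since $F(K)$ meets $J$, some $y\in K$ has $\bar y<\min J$. As $\bar y<z<y<\bar z$, these two chords cross, and so $D(J,K)=1$. ∎

### 2.3. Paths through the neighborhood of a chord

Fix a chord $c$ with sides $X$ and $Y$. Order both sides linearly, starting from the same endpoint of $c$. Intervals of $X$ and of $Y$ refer to these orders. We identify each $w\in N(c)$ with the pair of its endpoints in $X\times Y$. A *box* is the product of an interval of $X$ and an interval of $Y$. Two boxes are *apart* if one lies strictly before the other in both coordinates.

We want to compute
$$\delta_c(u,v)=\min_{w\in N[c]}\bigl(d(u,w)+d(w,v)\bigr).$$
Clearly $\delta_c(u,v)\ge d(u,v)$, with equality if some shortest path from $u$ to $v$ meets $N[c]$. In particular, $\delta_c(c,v)=d(c,v)$.

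**Definition 2.3.** Let $u\ne c$ and $i=d(u,c)$, and let $S(u)=B_{i-1}(u)\cap N(c)$, which is nonempty. The *profile* of $u$ with respect to $c$ consists of $i$ and the following objects.

- $\mathrm{In}(u)$ is the smallest box containing $S(u)$.
- $\mathrm{Out}(u)$ is the smallest box whose two factors together contain all endpoints of $B_{i-1}(u)$.
- If $i=1$, then $J(u)$ consists of the endpoint of $u$ in $X$. If $i\ge2$, then $B_{i-2}(u)$ lies in one side of $c$ by Lemma 2.1, and $J(u)$ is the smallest interval of that side containing its endpoints.

A profile takes $O(\log n)$ bits, and $\mathrm{In}(u)\subseteq\mathrm{Out}(u)$. Moreover,
$$S(u)=\{w\in N(c): w\text{ has an endpoint in }J(u)\}.\tag{2}$$
This is immediate for $i=1$, and follows from Lemma 2.1 applied to $B_{i-2}(u)$ for $i\ge2$.

We call $u$ and $v$ *far* if $\mathrm{In}(u)$ is apart from $\mathrm{Out}(v)$ and $\mathrm{In}(v)$ is apart from $\mathrm{Out}(u)$.

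**Lemma 2.4.** *Let $u,v\neq c$, $i=d(u,c)$ and $j=d(v,c)$. Then*
$$\delta_c(u,v)=\begin{cases}i+j-2&\text{if }S(u)\cap S(v)\neq\emptyset,\\ i+j&\text{if $u$ and $v$ are far,}\\ i+j-1&\text{otherwise.}\end{cases}$$
*Moreover, the following assertions hold.*

1. *If $J(u)$ and $J(v)$ lie in the same side of $c$, then $S(u)$ meets $S(v)$ if and only if $\mathrm{In}(u)$ meets $\mathrm{In}(v)$.*
2. *If they lie in different sides, then $S(u)$ meets $S(v)$ if and only if $J(u)$ and $J(v)$ are joined.*

*Proof.* Taking $w=c$ shows that $\delta_c(u,v)\le i+j$. Every $w\in N(c)$ satisfies $d(u,w)\ge i-1$, with equality exactly on $S(u)$, and similarly for $v$. Thus $\delta_c(u,v)\geq i+j-2$, with equality exactly when $S(u)$ meets $S(v)$. Also, $\delta_c(u,v)=i+j$ if and only if $d(v,w)\ge j+1$ for all $w\in S(u)$ and $d(u,w)\ge i+1$ for all $w\in S(v)$.

Let $w\in N(c)$. By Lemma 2.1, $d(v,w)\ge j+1$ if and only if all endpoints of $B_{j-1}(v)$ lie on one side of $w$. This means that $\{w\}$ is apart from $\mathrm{Out}(v)$.

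Suppose that this holds for every $w\in S(u)$, and that $S(u)$ has one member before $\mathrm{Out}(v)$ and another after it. Any $z\in S(v)\subseteq\mathrm{Out}(v)$ lies between these two in both coordinates. Then $z\in S(u)$ by (2), although $z\in\mathrm{Out}(v)$, a contradiction. Hence all members of $S(u)$ are apart from $\mathrm{Out}(v)$ if and only if $\mathrm{In}(u)$ is. Together with the symmetric statement, this proves the formula.

Assertion 2 follows from (2), and one direction of assertion 1 is trivial. For the other, say that $J(u),J(v)\subseteq X$ and that the two boxes meet. Then an end of the $X$-factor of one box lies in the $X$-factor of the other. This point lies in $J(u)\cap J(v)$ and is an endpoint of a chord of $N(c)$. By (2), that chord belongs to $S(u)\cap S(v)$. ∎

### 2.4. Partitions of the circle by one or two chords

The *zones* of a set $C$ of chords are the arcs left after removing their endpoints. We write $N[C]=\bigcup_{c\in C}N[c]$. Balanced separators formed by the neighborhoods of two chords were used in [12]. We need a version in which only some of the points are counted, while the separation holds in all of $G$.

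**Lemma 2.5.** *Let $Q$ be a set of $m\ge2$ points. There is a set $C$, consisting of one chord or of two noncrossing chords, such that each zone contains at most $3m/4$ points of $Q$, and each chord outside $N[C]$ has both endpoints in one zone. Given $Q$ in sorted order, $C$ can be found with $O(m\log n)$ join tests and $O(m\log n)$ further time.*

*Proof.* We distinguish two cases.

***Case (1)*** *Some chord $c$ has at most $3m/4$ points of $Q$ on each side.* We take $C=\{c\}$.

***Case (2)*** *Every chord $c$ has a side with more than $3m/4$ points of $Q$.* Let $s(c)$ be the complement of this side. It is an arc whose ends are the endpoints of $c$, and it contains fewer than $m/4$ points of $Q$.

Let $x$ and $y$ be the first and the $(\lfloor m/2\rfloor+1)$th points of $Q$. Each of the two arcs with ends $x$ and $y$ contains more than $m/2$ points of $Q$, and fewer than $m/2$ once $x$ and $y$ are removed. Choose $c_1$ so that $s(c_1)$ contains $x$ and is maximal under inclusion, and choose $c_2$ likewise for $y$. The arcs $s(c_1)$ and $s(c_2)$ are disjoint. Otherwise, their union would be an arc containing $x$, $y$ and fewer than $m/2$ points of $Q$.

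Let $C=\{c_1,c_2\}$. Two of its zones lie inside $s(c_1)$ and $s(c_2)$. The other two, which we call the *outer zones*, lie strictly between $x$ and $y$. So each zone has fewer than $m/2$ points of $Q$. A chord $w\notin N[C]$ with endpoints in different zones would join the outer zones. Then $s(w)$ would properly contain $s(c_1)$ or $s(c_2)$, contradicting maximality.

It remains to find $C$. Split the points into at most $2m$ *cells*: the single points of $Q$ and the maximal arcs avoiding $Q$. Consider a chord with one endpoint in a cell $Z$. It satisfies the condition of Case (1) exactly when its other endpoint lies in a certain arc, disjoint from $Z$ and depending only on $Z$. One join test per cell therefore detects such a chord, and binary search finds it.

In Case (2), consider the chords $c$ for which $s(c)$, read clockwise, starts in $Z$ and contains $x$. These are again the chords joining $Z$ to a certain arc. A binary search for each cell finds, overall, the arc $s(c)\ni x$ that extends farthest clockwise from $x$. Since endpoints are distinct, this arc is maximal under inclusion. We proceed in the same way for $y$. ∎

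For a set $Q$ of points, let $T(Q)$ be the set of chords with both endpoints in $Q$. We define the *decomposition tree* recursively. Its root is the set of all points, and a node $Q$ with $T(Q)=\emptyset$ is a leaf. For any other node $Q$, let $C_Q$ be given by Lemma 2.5. The children of $Q$ are its nonempty intersections with the zones of $C_Q$.

**Remark 2.6.** The nodes at depth $k$ are pairwise disjoint and have at most $2n(3/4)^k$ points each, so the tree has height $O(\log n)$. The complement of a node at depth $k$ is a union of at most $k$ arcs.

The nodes $Q$ with $u\in T(Q)$ form a path starting at the root. We call it the *branch* of $u$.

**Lemma 2.7.** *If $Q$ is the last common node of the branches of $u$ and $v$, then*
$$d(u,v)=\min_{c\in C_Q}\delta_c(u,v).$$

*Proof.* Suppose that a path from $u$ to $v$ avoids $N[C_Q]$. Each of its chords lies within a zone, and crossing chords lie within the same zone. Then $u,v\in T(Q')$ for a child $Q'$ of $Q$, a contradiction. ∎

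## 3. Distance oracles, labels and eccentricities of circle graphs

The succinct oracle is built in Section 3.1 and relies on Lemma 2.2. The remaining results, in Sections 3.2 to 3.4, use the decomposition tree.

### 3.1. A succinct distance oracle

By Lemma 2.2, our task is to iterate $F$ quickly in little space. We first show that the growth of an interval is governed by at most two of its points.

The *level* $\mu(Z)$ of an interval $Z$ is the least $t$ with $1\in F^t(Z)$. Writing $\mu(p)=\mu(\{p\})$, we have
$$\mu(Z)=\min_{p\in Z}\mu(p)<2n,\qquad \mu(F^t(Z))=\max\{\mu(Z)-t,0\}.\tag{3}$$

**Definition 3.1.** The point of $Z$ with the largest partner is the *right leader* of $Z$, provided that this partner exceeds $\max Z$. The *left leader* is defined symmetrically. A leader $p$ is *active* if $\mu(Z)>0$ and $\mu(p)\le\mu(Z)+2$, and *passive* otherwise.

If $p<\bar p$, let $g(p)$ be the point of $\langle p\rangle$ with the largest partner. Then $g(p)$ also precedes its partner, and this partner exceeds $\bar p$ unless $g(p)=p$. If $p>\bar p$, define $g(p)$ symmetrically, using the smallest partner. Thus $g$ is the parent map of a forest whose roots are its fixed points. Let $e_k(p)$ be the partner of $g^k(p)$. As $k$ grows, $e_k(p)$ moves monotonically away from $p$.

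**Lemma 3.2.** *Let $Z$ be an interval and $t\ge1$. Then $F^t(Z)$ is the hull of $Z$, the intervals $F^t(p)$ for the active leaders $p$ of $Z$, and the points $e_{t-1}(p)$ for the passive leaders $p$ of $Z$.*

*Proof.* Write $Z_k=F^k(Z)$. Since $g^k(p)\in F^k(p)$, all the listed objects lie in the interval $Z_t$. Conversely, let $e\notin Z$ be an end of $Z_t$, and let $s$ be least with $e\in Z_s$. Then $e$ is the partner of a leader $p_{s-1}$ of $Z_{s-1}$.

We define leaders $p_k$ of $Z_k$ backwards. For $k\geq1$, a leader $p_k$ of $Z_k$ lies outside $Z_{k-1}$, since otherwise its partner would be in $Z_k$. Let $p_{k-1}$ be the right or the left leader of $Z_{k-1}$, according to whether $p_k$ lies after or before $Z_{k-1}$. This leader exists, and $p_k\in\langle p_{k-1}\rangle$. Hence $p_k\in F^k(p_0)$ and $e\in F^t(p_0)$. If $p_0$ is active, we are done.

Suppose that, for some $k$, one of $p_{k-1},p_k$ is a left leader and the other is a right leader. Then $Z_{k-1}$ lies strictly between $p_k$ and its partner. Therefore $1\notin Z_{k-1}$ and $Z_{k-1}\subseteq F^{k+1}(p_0)$. It follows that $\mu(Z)>k-1$ and
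$$\mu(p_0)\le k+1+\mu(Z_{k-1})=\mu(Z)+2,$$
so $p_0$ is active.

Consequently, if $p_0$ is passive, then all the $p_k$ are of one kind, say right leaders. As $p_k\in\langle p_{k-1}\rangle\subseteq Z_k$ and $p_k$ has the largest partner in $Z_k$, we get $p_k=g(p_{k-1})$. Thus $e=e_{s-1}(p_0)$, which lies between $p_0$ and $e_{t-1}(p_0)$. ∎

We now describe the oracle. Assume that $n$ is large, and let $L=\lceil\log\log n\rceil$.

*The diagram.* A bit string distinguishes the points with $p<\bar p$ from the others. Replacing each endpoint by its rank within its class turns the chords into points of an $n\times n$ grid, which we store using (T3). Finding a partner and performing a join test then take $O(\log n/\log\log n)$ time. We also store the structures of (T1) for the arrays $(\bar p)_p$ and $(\mu(p))_p$, but not the arrays themselves.

A *step* is the computation of $F(Z)$, of the leaders of $Z$, or of $g(p)$ and its partner. A step needs $O(1)$ partners, so $O(L)$ steps take $O(\log n)$ time.

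*Passive leaders.* In the forest of $g$, mark all points whose depth lies in a least populated residue class modulo $L$. There are at most $2n/L$ of them. A dictionary stores the partner and depth of each marked point, together with its root and the partner of its root. We also build a level ancestor structure on the marked points, where the parent of each is its next marked ancestor.

The *handle* of a point $p$ lists $p$, its root, and the first marked point among $p,g(p),\dots$ if there is one, each with its partner and depth. A handle takes $O(1)$ words and can be computed in $O(L)$ steps.

**Claim 3.3.** *Given the handle of $p$ and $k\ge0$, we can find $e_{k'}(p)$, for some $k'\geq 0$ with $k-L<k'\le k$, in $O(1)$ time. We can find $e_k(p)$ in $O(L)$ steps.*

*Proof.* If $k$ is at least the depth of $p$, we use the root and take $k'=k$. Otherwise, we let $g^{k'}(p)$ be the last marked point among $p,\dots,g^k(p)$, found by a level ancestor query, or $p$ itself if none is marked. Fewer than $L$ further steps reach $g^k(p)$. ∎

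*Active leaders.* Let $M=\lceil 6n/L\rceil+2$, and store the graph $\Gamma$ and the structure given by (T5). For an integer $\theta\in[2n,4n-1]$, put $a_k=\theta-kL$ for $0\le k\le M$. A point $p$ is *near* $k$ if $0\le\mu(p)-a_k\le8$. We store two dictionaries.

- The first holds $\mu(p)$ for each point $p$ that is near some $k$.
- The second holds a *record* for each edge $kk'$ of $\Gamma$ with $k<k'$ and each $p$ near $k$. The record contains the interval $F^{(k'-k)L}(p)$, its active leaders, and the handles of its passive leaders.

For fixed $p$ and $k$, at most $9$ of the $2n$ values of $\theta$ make $p$ near $k$. Hence the average number of entries is at most $9(M+1+|E(\Gamma)|)$. We fix a value of $\theta$ attaining this bound.

Everything except the diagram takes $O(n\log^*n/L)=o(n)$ words. The total size is therefore $n\log n+o(n\log n)$ bits.

**Lemma 3.4.** *Given disjoint intervals $Z$ and $Z'$, this structure finds the largest $i$ with $F^i(Z)\cap Z'=\emptyset$, together with $F^i(Z)$, in $O(\log n)$ time.*

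*Proof.* First apply $F$ until the level of the interval is $0$ or equals some $a_k$, stopping earlier if the answer is found. This takes at most $L$ steps. We recognize level $a_k$ by locating a point of minimum level and looking it up in the first dictionary.

We may thus assume that $\mu(Z)=a_k>0$, or else that $\mu(Z)=0$, in which case we put $k=0$. Active leaders of $Z$ are near $k$, so the dictionary identifies them. We compute the handles of the passive leaders.

Let $H=\lceil2n/L\rceil+1$, and note that $k+H\le M$. Fix $1\le h\le H$ and put $t=hL$. Take a path $k=k_0<\dots<k_r=k+h$ in $\Gamma$ with $r\le4$, and put $t_j=(k_j-k)L$. Let $\mathcal W_0=\{Z\}$. For $j<r$, let
$$\mathcal W_{j+1}=\{F^{t_{j+1}-t_j}(p): p\text{ is an active leader of a member of }\mathcal W_j\}.$$

By (3) and induction, every $W\in\mathcal W_j$ satisfies $\mu(W)=0$ or $0\le\mu(W)-a_{k_j}\le2j$. For $j<r$, the active leaders of $W$ are therefore near $k_j$. So all these intervals, of which there are $O(1)$, can be read from the records in $O(1)$ time.

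By repeated use of Lemma 3.2, $F^t(Z)$ is the hull of the members of $\mathcal W_0,\dots,\mathcal W_r$ and the points
$$e_{t-t_j-1}(p),\qquad j<r,\quad p\text{ a passive leader of a member of }\mathcal W_j.\tag{4}$$
By Claim 3.3, we can compute $F^t(Z)$ exactly in $O(L)$ steps. We can also compute in $O(1)$ time the hull $A_h$ obtained when each point in (4) is replaced by its approximation from that claim. We assert that
$$F^{t-L}(Z)\subseteq A_h\subseteq F^t(Z).\tag{5}$$

The second inclusion is clear. For the first, we show by downward induction on $j<r$ that $F^{s}(W)\subseteq A_h$ for all $W\in\mathcal W_j$, where $s=t-L-t_j\ge0$. This is trivial if $s=0$. Otherwise we apply Lemma 3.2 and consider a leader $p$ of $W$.

- If $p$ is passive, then $e_{s-1}(p)$ lies between $p$ and the approximation used for $p$.
- If $p$ is active and $j=r-1$, then $F^s(p)$ is contained in a member of $\mathcal W_r$.
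- If $p$ is active and $j<r-1$, then $F^s(p)=F^{t-L-t_{j+1}}(W')$ for some $W'\in\mathcal W_{j+1}$, and the induction hypothesis applies.

This proves (5).

Put $A_0=Z$. Then $A_0$ misses $Z'$, while $A_H$ contains every point. Binary search finds in $O(\log n)$ time an index $h$ such that $A_h$ misses $Z'$ and $A_{h+1}$ meets $Z'$. This search does not require the sequence $(A_h)$ to be monotone. By (5),
$$\max\{h-1,0\}\,L\le i<(h+1)L.$$
We compute the iterate at the lower end of this range exactly, and finish in at most $2L$ further steps. ∎

*Proof of Theorem 1.1(1).* Number the chords by increasing smaller endpoint. Given $u\neq v$, a select query gives an endpoint of each. By Lemma 2.2, two applications of Lemma 3.4 and one join test yield $d(u,v)$.

If $G$ is disconnected, we place the diagrams of its components one after another and mark the first point of each in a bit string. Rank queries detect vertices in different components. The maps $F$ and $g$ never leave a component. The construction above therefore applies to the whole diagram, with the first point of each component playing the role of point $1$. ∎

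### 3.2. Optimal query time and end of the proof of Theorem 1.1

*Proof of Theorem 1.1(2).* We treat each component separately and record the component of each vertex. Store the decomposition tree with a lowest common ancestor structure, and store the chords using (T4). For each chord $u$, store the last node of its branch. Store also an array, indexed by depth, of its profiles with respect to the chords of $C_Q$ for the nodes $Q$ of its branch. If $u\in C_Q$, the corresponding entry is just the distance $0$. This takes $O(n\log n)$ words.

To answer a query, we find the last common node of the two branches and apply Lemmas 2.7 and 2.4. This takes $O(1)$ time and at most two join tests. ∎

For the lower bound, we adapt the standard reduction from colored predecessor search to range emptiness (see [23]) so that the queries become pairs of vertices.

*Proof of Theorem 1.1(3).* Take an instance of the problem in (T7), and write each query in base $s$ as $(\alpha,\beta,z)$. The queries with a red predecessor form at most $s^2$ runs of consecutive integers. Cutting the runs at multiples of $s$ gives at most $2s^2$ *pieces*, each of the form $\{(\alpha,\beta,z):z_1\le z\le z_2\}$.

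Place disjoint slots $X_{\alpha,z}$ in lexicographic order on one half of a circle, and slots $Y_{\beta,z}$ likewise on the other half. We draw three kinds of chords.

- For each piece, a chord from $X_{\alpha,z_1}$ to $Y_{\beta,z_2}$.
- For each $\alpha,z$, a chord $u_{\alpha,z}$ within the first half that cuts off exactly the slots $X_{\alpha,0},\dots,X_{\alpha,z}$.
- For each $\beta,z$, a chord $v_{\beta,z}$ within the second half that cuts off exactly the slots $Y_{\beta,z},\dots,Y_{\beta,s-1}$.

There are at most $4s^2$ chords. The chords $u_{\alpha,z}$ and $v_{\beta,z}$ do not cross, and their common neighbors correspond to the pieces containing $(\alpha,\beta,z)$. Thus their distance is $2$ exactly when this query has a red predecessor. A distance oracle, together with a table of the names of these $2s^2$ vertices, solves the predecessor problem. The bound follows from (T7). ∎

### 3.3. Distance labels and proof of Theorem 1.2

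A node $Q$ may be small although the chords of $C_Q$ have many neighbors. We first show that few of these neighbors matter.

**Lemma 3.5.** *Let $Q$ be a node at depth $k$ and $c\in C_Q$, with sides $X$ and $Y$. There is a set $P\subseteq N(c)$ of $O((k+1)|Q|)$ chords with the following property. If $u,v\in T(Q)\setminus\{c\}$, and $J(u)\subseteq X$ and $J(v)\subseteq Y$ are joined, then they are joined by a chord of $P$.*

*Proof.* Put into $P$ all chords of $N(c)$ whose endpoint in $Y$ belongs to $Q$. By Remark 2.6, $Y\setminus Q$ consists of at most $2k$ maximal intervals of $Y$. For each such interval $R$ and each $u\in T(Q)\setminus\{c\}$ with $J(u)\subseteq X$, consider the chords joining $J(u)$ to $R$. If there are any, add to $P$ the first and the last of them in the order of $R$. The size of $P$ is as stated.

Suppose that a chord joins $J(u)$ to a point $y\in J(v)$. If $y\in Q$, this chord is in $P$. Otherwise, $y$ lies in one of the intervals $R$. Since $J(v)\subseteq Y$, we have $d(v,c)\geq2$, so $J(v)$ contains the endpoints of $v$. These lie in $Q$ and hence outside $R$. Therefore $J(v)$ contains all of $R$ up to $y$, or all of $R$ from $y$ on. One of the two chords selected for $u$ and $R$ then joins $J(u)$ to $J(v)$. ∎

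**Lemma 3.6.** *Let $P$ be a set of $m\geq 1$ points in the plane with distinct first coordinates and distinct second coordinates. The intervals of the two axes can be given labels of $O(\sqrt m)$ bits so that the labels of $J$ and $K$ determine whether $J\times K$ contains a point of $P$.*

*Proof.* Let $s=\lceil\sqrt m\rceil$. Split $P$ into at most $s$ *columns*, each consisting of at most $s$ points consecutive in the first coordinate. Split it likewise into *rows* by the second coordinate. Order the intersection of each column and row by first coordinate.

Let $P_J$ be the set of points with first coordinate in $J$. A column is *partial* if it meets $P_J$ without being contained in it. There are at most two partial columns. The label of $J$ records:

- which columns are contained in $P_J$;
- which rows meet $P_J$;
- the index of each partial column and, for each row, the characteristic vector of $P_J$ on the intersection of this column and row.

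The vectors of one column have total length at most $s$, so the label has $O(s)$ bits, including delimiters. Define $P_K$ and the label of $K$ in the same way, exchanging rows and columns but keeping the order within each intersection.

Now $P_J$ meets $P_K$ exactly when one of three conditions holds: a column contained in $P_J$ meets $P_K$; a row contained in $P_K$ meets $P_J$; or the two vectors for a partial column and a partial row have a common $1$. Each condition can be read from the labels. ∎

*Proof of Theorem 1.2.* The label of $u$ names its component and describes its branch by the sequence of children taken. For each node $Q$ of the branch and each $c\in C_Q$, it contains a flag if $u=c$. Otherwise it contains the profile of $u$, with points given by their ranks in the sides of $c$. It also contains the label of $J(u)$ from Lemma 3.6, applied to the set $P\subseteq X\times Y$ of Lemma 3.5, or a flag if $P$ is empty.

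Two labels determine the last common node of the branches. By Lemmas 2.4, 2.7, 3.5 and 3.6, they determine the distance. By Remark 2.6, the length of a label is
$$O(\log^2n)+\sum_{k\ge0}O\Bigl(\sqrt{(k+1)(3/4)^k\,n}\Bigr)=O(\sqrt n).$$

For the lower bound, we apply a counting argument in the manner of [18] to diagrams like those used in [1] to count circle graphs. Let $s=\lfloor\sqrt n\rfloor-1$, and let $A$ be any $s\times s$ $(0,1)$-matrix. Draw chords $u_1,\dots,u_s,v_1,\dots,v_s$ that cut off pairwise disjoint portions of the circle. For each entry $A_{ij}=1$, draw a chord from the portion of $u_i$ to the portion of $v_j$. There are at most $s^2+2s\le n$ chords, and we add isolated chords to reach $n$.

Then $d(u_i,v_j)=2$ if and only if $A_{ij}=1$, so the labels of these $2s$ vertices determine $A$. If all labels have at most $\ell$ bits, then $2^{2s(\ell+1)}\ge2^{s^2}$. Hence $\ell\ge s/2-1$. ∎

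**Remark 3.7.** In this construction, the traces of the balls $B_2(u_i)$ on $\{v_1,\dots,v_s\}$ are the rows of an arbitrary matrix. Thus balls of radius two in circle graphs have unbounded VC-dimension.

### 3.4. Eccentricities and proof of Theorem 1.3

We process the nodes of the decomposition tree one at a time. Conditions that only compare coordinates are handled by range searching, as Cabello and Knauer [8] did for bounded treewidth. Assertion 2 of Lemma 2.4 is not of this kind, and we handle it by a sweep.

**Lemma 3.8.** *Let $P$ be a set of points in the plane, and let $\mathcal J$ and $\mathcal K$ be families of closed intervals, all three of size at most $m$. In $O(m\log m)$ time we can decide, for every $J\in\mathcal J$, whether some $K\in\mathcal K$ satisfies $P\cap(J\times K)=\emptyset$.*

*Proof.* We may assume that $\mathcal K$ is nonempty, and keep only one copy of each of its minimal members. List these as $K_1,\dots,K_r$, with both ends increasing. The intervals containing a given number then have consecutive indices.

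Sweep $P$ by increasing first coordinate. For each $j$, maintain the largest first coordinate $x_j$ of a swept point whose second coordinate lies in $K_j$, initially $-\infty$. Each point assigns one value to a range of indices. A segment tree performs this update, and returns $\min_jx_j$, in $O(\log m)$ time. We answer $J$ when exactly the points with first coordinate at most $\max J$ have been swept. The answer is positive if and only if $\min_jx_j<\min J$. ∎

**Lemma 3.9.** *The decomposition tree, the profiles along all branches, and the sets $P$ of Lemma 3.5 can be computed in $n\log^{O(1)}n$ time.*

*Proof.* We perform join tests using (T6). The tree is then obtained from Lemma 2.5 and Remark 2.6.

Next we use the usual doubling technique. For $0\le k\le\lceil\log 2n\rceil$, tabulate both ends of $F^{2^k}(p)$ for every $p$, with the structures of (T1). Since the iterates of $F$ preserve unions, table $k$ gives $F^{2^k}(Z)$ for any interval $Z$ in $O(1)$ time. It therefore gives table $k+1$ in $O(n)$ time. Trying the powers of two in decreasing order finds the integers in Lemma 2.2 in $O(\log n)$ time. Thus we can evaluate $D(\{p\},Z)$ in polylogarithmic time for every point $p$ and nonempty arc $Z$.

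Let $p$ be an endpoint of $u$. An arc $Z$ contains an endpoint of $B_r(u)$ exactly when $D(\{p\},Z)\le r$. Hence we obtain $d(u,c)$, and binary searches over prefixes and suffixes of the sides of $c$ give $\mathrm{Out}(u)$ and $J(u)$. By (2), binary searches with join tests give $\mathrm{In}(u)$. They also give the chords selected in Lemma 3.5. Altogether there are $O(n\log n)$ profiles and $O(n\log^2n)$ selections. ∎

**Lemma 3.10.** *Let $Q$ be a node, $c\in C_Q$, and $U,V\subseteq T(Q)\setminus\{c\}$ with $V\ne\emptyset$. Given the data of Lemma 3.9, we can compute $\max_{v\in V}\delta_c(u,v)$ for all $u\in U$ in $|Q|\log^{O(1)}n$ time.*

*Proof.* Let $j=\max_{v\in V}d(v,c)$. Let $V_0$ and $V_1$ consist of the members of $V$ at distance $j$ and $j-1$ from $c$, respectively. Fix $u\in U$, and let $i=d(u,c)$. By Lemma 2.4, the maximum lies between $i+j-2$ and $i+j$, and:

- it equals $i+j$ if and only if $u$ is far from some member of $V_0$;
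- it is at least $i+j-1$ if and only if $u$ is far from some member of $V_1$, or $S(u)\cap S(v)=\emptyset$ for some $v\in V_0$.

Being far is a Boolean combination of $O(1)$ comparisons between coordinates of the two profiles. So is the disjointness of $S(u)$ and $S(v)$ when $J(u)$ and $J(v)$ lie in the same side. These conditions are tested for each $u$ by $O(1)$ queries to range trees.

For the pairs with $J(u)$ and $J(v)$ in different sides, we apply Lemma 3.8 to the set $P$ of Lemma 3.5, once for each choice of the side containing $J(u)$. ∎

*Proof of Theorem 1.3.* We apply Lemma 3.9 and maintain, for each chord $u$, the largest distance from $u$ found so far. At a node $Q$ we examine a set of pairs that includes every pair whose branches have $Q$ as their last common node. Every value that we record is a true distance, so the final values are the eccentricities. There are three cases.

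***Case (1)*** *One of $u,v\in T(Q)$ belongs to $C_Q$.* There are $O(|Q|)$ such pairs, and their distances are stored in the profiles.

***Case (2)*** *For some $c\in C_Q$, the chords $u,v\in T(Q)\setminus\{c\}$ lie in different sides of $c$, or one of them crosses $c$.* Every path between them meets $N[c]$, so $d(u,v)=\delta_c(u,v)$. Split $T(Q)\setminus\{c\}$ into three classes: the chords crossing $c$, those within $X$, and those within $Y$. We apply Lemma 3.10 to each ordered pair of classes, except when both are the class of $X$ or both are the class of $Y$.

***Case (3)*** *Neither of the previous cases applies.* Then $u$ and $v$ lie outside $N[C_Q]$ and in the same side of each chord of $C_Q$. Since their branches part at $Q$, they lie in different zones. Hence $C_Q=\{c_1,c_2\}$, and $u$ and $v$ lie in its two outer zones.

For any pair in the two outer zones, Lemmas 2.7 and 2.4 give
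$$d(u,v)=\min_{h\in\{1,2\}}\bigl(d(u,c_h)+d(v,c_h)-\varepsilon_h(u,v)\bigr),$$
where $\varepsilon_h(u,v)\in\{0,1,2\}$. Assertion 1 of Lemma 2.4 applies to both chords, so $\varepsilon_1$ and $\varepsilon_2$ are determined by $O(1)$ comparisons between the profiles. Once they are fixed, a minimizing $h$ is determined by comparing $d(v,c_1)-d(v,c_2)$ with a number that depends only on $u$.

Represent each $v$ of one outer zone by this difference and the coordinates of its two profiles. For each $u$ in the other outer zone, the space splits into $O(1)$ boxes. On each box, $d(u,v)$ equals $d(v,c_h)$ plus a constant, for a fixed $h$. Two range trees, weighted by $d(v,c_1)$ and by $d(v,c_2)$, therefore give the maximum over $v$. We then exchange the two zones.

Each node takes $|Q|\log^{O(1)}n$ time. By Remark 2.6, the sizes of all nodes add up to $O(n\log n)$, and the theorem follows. ∎

## 4. Final remarks and further questions

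We close with three questions on distances in circle graphs.

- The oracle of Theorem 1.1(1) has optimal size up to lower order terms, and that of Theorem 1.1(2) has optimal query time. We do not know whether one structure can achieve both. By the construction in Section 3.2, it would have to answer a nontrivial family of planar range emptiness queries in $O(\log\log n)$ time and linear space.
- We have not optimized the power of the logarithm in Theorem 1.3. Can the diameter be computed from a chord diagram in $O(n\log n)$ time, or even in linear time?
- Lemma 3.8 detects empty rectangles but does not count them, so our method does not give the sum of all distances. Can this sum be computed in near-linear time for circle graphs?
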